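\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gsm}{g_{4}}
\newcommand{\gtop}{g_{4}^{\rm top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\keywords{2-bridge knots, smooth slice genus, topological slice genus, continued fractions}
\title{On the smooth and topological slice genera of a typical 2-bridge knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We order the 2-bridge knots by determinant and show that the smooth slice genus of a typical one exceeds half the absolute value of its signature by a bounded amount. This determines the limiting distribution of both slice genera. We also show that the two genera agree for a positive proportion of 2-bridge knots and differ for a positive proportion.
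\end{abstract}
\maketitle

\section{Introduction}
Every knot $K\subset S^3$ bounds oriented surfaces in $B^4$. The least genus of a smooth one is the smooth slice genus $\gsm(K)$, and the least genus of a locally flat one is the topological slice genus $\gtop(K)$. They are related to the signature by
\[\tfrac12|\sigma(K)|\leq\gtop(K)\leq\gsm(K).\]
Lisca classified the 2-bridge knots with $\gsm=0$ \cite{Lisca}. Feller and McCoy found the first 2-bridge knots with $\gtop<\gsm$, and asked how large the difference can be \cite{FM}. Their examples are sparse. The number of 2-bridge knots of determinant at most $X$ has order $X^2$, and their family contains only $O(X\log X)$ of these.

Earlier work on typical 2-bridge knots orders them by crossing number $c$. Baader, Kjuchukova, Lewark, Misev and Ray showed that the average of $\gsm$ is sublinear in $c$ \cite{BKLMR}. Cohen, Lowrance, Madras and Raanes placed it between constant multiples of $\sqrt c$ and $c/\log c$ \cite{CLMR}. Their lower bound comes from the signature, which is asymptotically Gaussian \cite{Baker}.

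In this paper we order the 2-bridge knots by determinant, which amounts to choosing the defining fraction at random. Our main result determines both slice genera of a typical knot up to a bounded error.

\begin{thm}\label{thm:main}
Choose $K$ uniformly at random among the 2-bridge knots of determinant at most $X$.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is a constant $C$ such that, for all large $X$,
\[\gsm(K)\leq\tfrac12|\sigma(K)|+C\]
with probability at least $1-\eps$.
\item For every $t\geq0$, the probability that $\gsm(K)\leq t\log X$ tends to $\frac2\pi\arctan(\pi t)$ as $X\to\infty$. The same holds for $\gtop(K)$.
\end{enumerate}
\end{thm}

Thus both genera have order $\log X$, while their difference is bounded in probability. The limit law for the signature that underlies (ii) is an analogue of Vardi's theorem on Dedekind sums \cite{Vardi}. The new point is that the slice genera follow the signature so closely.

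The bounded error does not disappear. In particular, the phenomenon found by Feller and McCoy has positive density, and so does its absence.

\begin{thm}\label{thm:density}
Fix $k\geq1$. For each of the following conditions, the proportion of 2-bridge knots of determinant at most $X$ that satisfy it stays bounded away from zero as $X\to\infty$:
\begin{enumerate}[(i)]
\item $\frac12|\sigma|=\gtop=\gsm$,
\item $\frac12|\sigma|=\gtop<\gsm$,
\item $\frac12|\sigma|+k\leq\gtop$.
\end{enumerate}
\end{thm}

Both theorems come from the few twist regions of a typical knot whose length is comparable to $\log X$. Everything else can be absorbed into these regions at no cost. For the smooth genus to equal $\frac12|\sigma|$, the long twist regions of one sign must fit into those of the other sign, in the sense of bin packing. For the topological genus, an inequality between sums of integer parts is enough. It has the same form as Landau's criterion for a ratio of factorials to be an integer \cite{Landau}, and it is strictly weaker than packing.

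\begin{ques}
Does $\gsm-\gtop$ have a limiting distribution on the 2-bridge knots ordered by determinant?
\end{ques}
An answer seems to need sharper smooth lower bounds than ours, which only distinguish $\gsm=\frac12|\sigma|$ from $\gsm>\frac12|\sigma|$.

\begin{rem}
Theorem~\ref{thm:main} says nothing about the largest possible value of $\gsm-\gtop$. It does show that the knots for which this difference exceeds a given function of the determinant tending to infinity have density zero. We prove nothing about the ordering by crossing number, in which typical twist regions are too short for our method.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
We first compare an arbitrary 2-bridge knot with a connected sum of torus knots, using cobordisms on which the signature bound is sharp. Cobordisms that are sharp for a lower bound are used in a similar way in \cite{FLL}. We then estimate the error in this comparison for a random knot. Throughout, $A\lesssim B$ means $A\leq CB$ for an absolute constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

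\subsection{Words and cobordisms}
Take a linear plumbing of $m$ unknotted annuli with $a_1,\dots,a_m$ full twists, and let $K(a_1,\dots,a_m)$ be its oriented boundary. This is the 2-bridge link with fraction
\begin{equation}\label{eq:cf}
\cfrac1{2a_1-\cfrac1{2a_2-\dotsb-\cfrac1{2a_m}}}\ ,
\end{equation}
and it is a knot when $m$ is even. We fix signs so that the Seifert matrix has diagonal entries $a_i$. If no $a_i$ vanishes, then $\sigma=\sum\operatorname{sgn}a_i$. Note also that $K(\alpha,a,0,b,\beta)=K(\alpha,a+b,\beta)$ for any strings $\alpha,\beta$.

Every fraction $q/p\in(-1,1)$ with $p$ odd and $q$ even has a unique expansion \eqref{eq:cf} with non-zero \emph{entries} $a_i$, and $m$ is even. Group the entries into pairs $(a_{2i-1},a_{2i})$. For $j>0$, let $h^{\pm j}$ denote $j$ consecutive pairs $\pm(1,1)$. A maximal string $h^j$ is a \emph{run}, and each remaining pair is a \emph{short letter}. Runs and short letters together are the \emph{letters}. A \emph{word} is a finite string of letters in which no two adjacent letters are runs of the same sign. Thus words correspond to fractions.

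Write $p(w)$ for the determinant of $K(w)$, and $\overline w$ for the word with all entries negated. Then $K(\overline w)$ is the concordance inverse $-K(w)$. Let $P$ be the letter $(2,2)$. Let $T_j=K(h^j)$, which is a $(2,2|j|+1)$-torus knot of signature $2j$, and let $T_0$ be the unknot.

Each 2-bridge knot comes from exactly two words, which are reverses of each other, unless $q^2\equiv1\bmod p$. There are only $o(X^2)$ such exceptions with $p\leq X$. We may therefore count words in place of knots.

Define $\ex(K)=\gsm(K)-\frac12\sigma(K)\geq0$. This is a subadditive concordance invariant. Write $K\succeq J$ if $\ex(K\cs-J)=0$. This relation is transitive, compatible with connected sums, and reversed by mirroring. It holds if there is a genus one cobordism from $K$ to $J$ and $\sigma(K)-\sigma(J)=2$.

\begin{lem}\label{lem:moves}
The following hold for knots with non-zero entries. In (ii) and (iv), the string $\alpha$ has even length.
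\begin{enumerate}[(i)]
\item Any change of one entry is realised by a genus one cobordism. In particular, $K(\alpha,a,\beta)\succeq K(\alpha,a',\beta)$ if $a>0>a'$.
\item If $a,b>0$, then $K(\alpha,a,b,\beta)\succeq K(\alpha)\cs K(\beta)$.
\item In a connected sum of such knots, adding an integer to one entry and subtracting it from another is realised by a genus one cobordism. In particular, $K(\alpha,a,\beta)\cs T_1\succeq K(\alpha,a+1,\beta)$ if $a>0$.
\item We have
\begin{align*}
K(\alpha,1,1)\cs K(1,b,\beta)&\succeq K(\alpha,2,b,\beta),\\
K(\alpha,a,1)\cs K(1,1,\beta)&\succeq K(\alpha,a,2,\beta).
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Cutting one annulus is a band move from $K(\gamma,a,\gamma')$ to $K(\gamma)\cs K(\gamma')$, whatever the value of $a$. (This connected sum is unambiguous, because the components of a 2-bridge link can be interchanged.) Two such moves give (i) and (ii). For (iv), one cut turns each of $K(\alpha,1,1)\cs K(1,b,\beta)$ and $K(\alpha,1,0,1,b,\beta)$ into $K(\alpha,1)\cs K(1,b,\beta)$. The second relation is symmetric to the first.

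For (iii), let $F$ be a Seifert surface of a knot. Form its boundary connected sum with an unknotted annulus with $k$ full twists. The boundary link does not depend on where the annulus is attached. If we attach it along the side of a band of $F$ and cut that band between the feet of the new handle, we obtain $F$ with $k$ extra twists in that band. So the knots obtained by adding $k$ twists to two different bands are two band moves apart. For the last statement, move one twist from $T_1=K(1,1)$, leaving the unknot $K(0,1)$.
\end{proof}

By (ii), we have $T_{a+1}\succeq T_a$ for all $a\in\Z$, and
\begin{equation}\label{eq:split}
T_{a+b+1}\succeq T_a\cs T_b\qquad(a,b\geq0).
\end{equation}
For $a,b\geq0$, both $T_a\cs T_b$ and $T_{a+b}$ are a genus one cobordism away from $T_{a+b+1}$. By symmetry and mirroring, $\gsm(T_a\cs T_b\cs T_{-a-b})\leq2$ for all $a,b\in\Z$. Hence
\begin{equation}\label{eq:merge}
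\ex(T_{c_0}\cs\dotsb\cs T_{c_r})\leq2r\qquad\text{if }c_0+\dots+c_r\geq0.
\end{equation}

\begin{lem}\label{lem:absorb}
Let $w$ be a word whose runs $h^{j_1},\dots,h^{j_r}$ are all negative. Then
\[K(w)\succeq T_{j_1-2}\cs\dotsb\cs T_{j_r-2}\cs T_{-t},\]
where $t\geq0$ is at most a constant times the number of short letters plus the absolute values of their negative entries.
\end{lem}
\begin{proof}
We prove the mirror statement, in which the runs are positive and we bound $K(w)$ from above. By Lemma~\ref{lem:moves}(i), we may replace each negative entry by $2$. By (iii), we may replace each entry $a>2$ by $2$, at the price of $a-2$ summands $T_1$. Every short letter $s$ is now $(1,2)$, $(2,1)$ or $(2,2)$. One or two applications of (iv) give
\[K(\alpha,1,1)\cs K(1,1,\beta)\cs T_1\succeq K(\alpha,s,\beta).\]
Do this at every short letter. Each run $h^j$ then gives a summand $T_i$ with $i\leq j+2$, and each short letter gives boundedly many summands $T_1$ or $T_2$. We collect all summands that do not come from runs into one, using \eqref{eq:split}.
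\end{proof}

\subsection{Reduction to torus knots}
A \emph{pairing} of a word $w$ is a collection of disjoint strings of consecutive letters of $w$, called \emph{blocks}, with two properties. The blocks are grouped into pairs of the form $\{v,\overline v\}$, and each block has on either side a letter $P$ that lies in no block. Let $u(w)$ be the least number of letters that a pairing leaves outside its blocks. The idea of cancelling mirror subwords comes from \cite{BKLMR}. The letters $P$ will make the cancellation sharp for the signature.

A word has two kinds of \emph{values}: the exponents of its runs and the entries of its short letters. For either kind and an interval $I\subset[1,\infty)$, let $N^\pm(I)$ count the values of that kind in $\pm I$. Let $s$ be a power of two. Taking maxima over both kinds and both signs, put
\[D_s=\max_{I\subset[s,2s)}|N^+(I)-N^-(I)|,\qquad M_s=\max_{i\in[s,2s)}N^\pm(\{i\}).\]
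For a power of two $y\geq4$, define
\begin{align*}
d_y(w)&=u(w)+\sum_{s<y}s\bigl(D_s+\min\{u(w),M_s\}\bigr),\\
d^*_y(w)&=\ell(w)+\sum_{s<y}s(D_s+M_s),
\end{align*}
where $\ell(w)$ is the number of letters and $s$ runs over powers of two. Then $d_y(w)\leq d_y^*(w)=d_y^*(\overline w)$.

\begin{prop}\label{prop:reduce}
There is an absolute constant $C_0$ with the following property. Let $j_1,\dots,j_r$ be the exponents of the runs of $w$ with $|j_i|\geq y$, and let $\nu$ be the number of entries of absolute value at least $y$. If $d\geq C_0d_y(w)$ is an integer and
\[J=T_{j_1-2}\cs\dotsb\cs T_{j_r-2}\cs T_{-d},\]
then $\ex(K(w)\cs-J)\leq\nu$.
\end{prop}
\begin{proof}
We need the following matching statement.
\begin{claim}
Let $A$ and $B$ be finite multisets of integers in $[s,2s)$. Suppose that no integer occurs more than $M$ times, and that their counts in any interval differ by at most $D$. Then there is a partial matching with $a\geq b+4$ for each matched pair $(a,b)\in A\times B$, such that the differences $a-b$ and the unmatched elements have total sum $\lesssim s(D+M)$.
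\end{claim}
\begin{proof}[Proof of Claim]
List both multisets in decreasing order and put $k=D+4M$. At least $i+D$ elements of $B$, and so at least $i$ elements of $A$, are at least $b_{i+k}+4$. We may therefore match $b_{i+k}$ with $a_i$. The unmatched elements of $B$ sum to at most $2sk$. The differences and the unmatched elements of $A$ sum to at most $\sum A-\sum B+2sk\leq2s(D+k)$.
\end{proof}

Choose an optimal pairing and write $u=u(w)$. Apply Lemma~\ref{lem:moves}(ii) at the letters $P$ that delimit the blocks, and discard the slice summands $K(v)\cs K(\overline v)$. This leaves a connected sum, below $K(w)$ for $\succeq$, with at most $u$ letters in all. The discarded blocks do not contribute to $N^+-N^-$. So the numbers $D_s$ are unchanged, except that $D_2$ may grow by $2u$. The multiplicities of the remaining values are at most $\min\{2u,M_s\}$. Apply the Claim twice for each $s<y$, using absolute values. For the runs, let $A$ come from the positive ones and $B$ from the negative ones. For the entries of short letters, let $A$ come from the negative ones and $B$ from the positive ones. The sums in the Claim add up to $\lesssim d_y(w)$.

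Replace each entry at most $-y$ by $-2$. This preserves the signature and costs genus at most $\nu$. All other steps will go down for $\succeq$.

Replace each matched pair of entries $(-a,b)$ by $(-a+b+2,-2)$. By Lemma~\ref{lem:moves}(iii) this is a genus one cobordism, and it lowers the signature by two. Short letters stay short, since the new entries are at most $-2$. The absolute values of all negative entries of short letters now have sum $\lesssim d_y(w)$.

Next, cut out each positive run $h^j$ by applying Lemma~\ref{lem:moves}(ii) to its first and last pairs. This splits off a summand $T_{j-2}$ if $j\geq2$; if $j=1$, there is only one cut and no summand. Apply Lemma~\ref{lem:absorb} to the other summands. We reach a sum of one $T_{j-2}$ for each remaining run $h^j$ with $j\neq1$, and negative torus knots $T_{-t}$ with $\sum(t+1)\lesssim d_y(w)$.

A matched pair of runs contributes $T_{a-2}\cs T_{-b-2}\succeq T_0$, so it can be dropped. So can an unmatched positive run with $j<y$. By \eqref{eq:split}, the unmatched negative runs with $|j|<y$ and the knots $T_{-t}$ can be collected into $T_{-d}$. Finally, runs with $|j|\geq y$ in the discarded blocks come in pairs $h^{\pm j}$. We may restore their terms, because $T_0\succeq T_{j-2}\cs T_{-j-2}$.
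\end{proof}

\subsection{Random words}
\begin{prop}\label{prop:random}
Choose $w$ uniformly among the words with $p(w)\leq X$.
\begin{enumerate}[(i)]
\item As $X\to\infty$, the law of $\sigma(K(w))/(2\log X)$ tends to the Cauchy distribution with scale $1/\pi$.
\item Fix $\delta>0$ and $0<\eps<1$, and let $y$ be a power of two with $\delta\log X\leq y\leq3\delta\log X$. For large $X$, with probability at least $1-\eps$ we have $\ell(w)\asymp\log X$, $r+\nu\lesssim1/(\delta\eps)$ and
\[d_y(w)\lesssim\frac{\delta^{1/3}+\delta^{1/2}}\eps\log X,\qquad d^*_y(w)\lesssim\frac{1+\delta^{1/2}}\eps\log X.\]
\end{enumerate}
\end{prop}
The strategy is to replace $w$ by the beginning of the expansion of a random real number, whose letters are almost independent.

\begin{proof}
For a word $v$, let $x(v)$ be its fraction and $z(v)$ the fraction of the reversed string. Let $g_v(x)$ be the result of replacing $2a_m$ by $2a_m-x$ in \eqref{eq:cf}. Then
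\[|g_v'(x)|=p(v)^{-2}(1-z(v)x)^{-2},\qquad p(vv')=p(v)p(v')\bigl(1-z(v)x(v')\bigr).\]
Each irrational $x\in(-1,1)$ has an infinite expansion, which begins with $\pm(1,1)$ exactly when $\pm x>3/5$. So the set of $x$ whose first letters are those of $v$ is $I_v=g_v(J_v)$, where $J_v$ is $(-1,1)$, $(-1,3/5)$ or $(-3/5,1)$. On $J_v$ we have $2/5\leq1-z(v)x\leq2$. Thus, whenever the letters of $v$ followed by those of $v'$ form a word,
\begin{equation}\label{eq:mult}
\tfrac25\,p(v)p(v')\leq p(vv')\leq2\,p(v)p(v').
\end{equation}
Also $p(h^j)=2|j|+1$ and $p((a,b))=|4ab-1|$, so every letter has $p\geq3$.

Let $\Phi$ be the map of $(-1,1)$ that deletes the first letter. By the above, it is a uniformly expanding Markov map with bounded distortion and three images. Any letter can precede or follow $P$. So $\Phi$ is a mixing Gibbs--Markov map.

Its invariant measure is explicit. The map $(x,z)\mapsto(2a_1-1/x,\ 1/(2a_1-z))$ of $(-1,1)^2$ preserves $dx\,dz/(1-xz)^2$; compare \cite{Schweiger}. The first return map of its square to
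\[\Omega=(-1,1)^2\setminus\bigl((3/5,1)^2\cup(-1,-3/5)^2\bigr)\]
has $\Phi$ as a factor. Let $Z$ be the measure of $\Omega$, and let $\mu$ be the normalised $x$-marginal. Then $\mu$ is $\Phi$-invariant and even, and its density is bounded above and below. Hence $\mu(I_v)=\mu(I_{\overline v})\asymp p(v)^{-2}$.

We use the following facts about mixing Gibbs--Markov maps \cite{AD,Gouezel}. There is $\rho<1$ such that
\begin{equation}\label{eq:psi}
|\mu(A\cap\Phi^{-k-i}B)-\mu(A)\mu(B)|\lesssim\rho^i\mu(A)\mu(B)
\end{equation}
whenever $A$ depends only on the first $k$ letters. The images of normalised Lebesgue measure under $\Phi^k$ tend to $\mu$ in total variation. Suppose that $f$ is uniformly Lipschitz, for the symbolic metric, on the sets where the first letter is fixed. If $f\in L^2$, its $n$-th Birkhoff sum is $n\int f\,d\mu+O(\sqrt n)$ in probability. If $f$ has a symmetric law and $\mu(f>s)\sim c/s$, then that sum divided by $n$ tends in law to the Cauchy distribution with scale $\pi c$.

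Taking $f=\frac12\log|\Phi'|$ shows that the word of the first $n$ letters has $\log p=\lambda n+O(\sqrt n)$ in probability. By Kac's formula,
\[\lambda=\frac2Z\iint_{(-1,1)^2}\frac{-\log|x|}{(1-xz)^2}\,dx\,dz=\frac{\pi^2}Z.\]
Now let $f$ be half the signature of the first letter. It equals $j$ on $h^j$ and is bounded on short letters. As $j\to\infty$,
\[\mu(f\geq j)=\frac1Z\int_{\frac{4j-1}{4j+1}}^1\int_{-1}^{3/5}\frac{dz\,dx}{(1-xz)^2}\sim\frac1{Zj}.\]
So half the signature of the first $n\sim\lambda^{-1}\log X$ letters, divided by $\log X$, has a Cauchy limit with scale $\pi/(Z\lambda)=1/\pi$.

Write $\|v\|$ for the sum of the absolute values of the values of $v$.
\begin{claim}
There is $n=n(X)\sim\lambda^{-1}\log X$ such that, with probability $1-o(1)$, we have $w=\alpha w'\beta$ with $\|\alpha\|+\|\beta\|=o(n)$ and $\ell(w')=n$. The law of $w'$ is within $o(1)$ in total variation of the law of the first $n$ letters under $\mu$.
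\end{claim}
\begin{proof}[Proof of Claim]
Put $L=(\log X)^{0.9}$ and $m=\lfloor(\log X-L)/\lambda\rfloor$. Outside a set of Lebesgue measure $o(1)$, the word $v$ of the first $m$ letters satisfies $e^{L/2}\leq X/p(v)\leq e^{2L}$. For such $v$, the words $v\beta$ with determinant at most $X$ correspond to coprime pairs $(p',q')$, with $p'$ odd and $q'$ even, in the triangle
\[q'/p'\in J_v,\qquad0<p'-z(v)q'\leq X/p(v).\]
This triangle has area $X^2|I_v|/2$ and is a large dilate of one from a compact family. Such pairs have density $2/\pi^2$ in the plane. So there are $(1+o(1))X^2|I_v|/\pi^2$ such words, uniformly in $v$, out of $(2+o(1))X^2/\pi^2$ in all. Thus the law of the first $m$ letters of $w$ is within $o(1)$ of their law under normalised Lebesgue measure. Let $\alpha$ consist of the first $\lfloor\log m\rfloor$ of these letters and $w'$ of the others. Then $\alpha$ and $w'$ are as required.

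Given $v$, the word $\beta$ is uniform in a set of $\gtrsim Y^2$ words of determinant at most $Y=\frac52X/p(v)$. By \eqref{eq:mult}, these words have $O(\log Y)$ letters. Replacing one occurrence of a letter $l$ by $P$ gives a word of determinant $\lesssim Y/p(l)$, and each such word arises in $O(\log Y)$ ways. So $l$ occurs $\lesssim L/p(l)^2$ times in $\beta$ on average. The mean number of values $\pm i$ is therefore $\lesssim L/i^2$. With probability $1-o(1)$, no value exceeds $n$ in absolute value, and those that do not exceed $n$ contribute $\lesssim L\log n=o(n)$ on average to $\|\beta\|$.
\end{proof}
This proves (i), and shows that $\ell(w)\asymp\log X$ with probability $1-o(1)$. From now on we may take $w'$ to be distributed according to $\mu$.

\begin{claim}
We have $u(w')=o(n)$ in probability.
\end{claim}
\begin{proof}[Proof of Claim]
The function $u$ is subadditive under concatenation. Let $u_k$ be its value on the first $k$ letters. By Kingman's theorem, $u_k/k$ tends in $L^1(\mu)$ to a constant $\theta$. By \eqref{eq:mult}, there is $c>0$ such that $\mu(I_{PvP})$ and $\mu(I_{P\overline vP})$ are at least $c\mu(I_v)$ for all $v$.

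Cut a very long word into segments of $k$ letters. Pair segments $PvP$ with segments $P\overline vP$, using $v$ and $\overline v$ as blocks. By the ergodic theorem for $\Phi^k$, a proportion asymptotically at least $c$ of the segments can be paired in this way. Use an optimal pairing inside each other segment. This gives
\[\theta\leq\frac2k+(1-c)\theta+\int\Bigl|\frac{u_k}k-\theta\Bigr|\,d\mu.\]
Letting $k\to\infty$ shows that $\theta=0$.
\end{proof}

It remains to estimate $D_s$ and $M_s$ for $w'$. If $I\subset[s,2s)$ contains $i$ integers, then $N^+(I)$ and $N^-(I)$ have the same mean, which is $\lesssim ni/s^2$. By \eqref{eq:psi}, their variances are also $\lesssim ni/s^2$. It follows that $r+\nu$ has mean $\lesssim n/y\lesssim1/\delta$. It also follows that $M_s\lesssim n/s^2+Y_s$, where $Y_s$ is the largest deviation of a multiplicity from its mean, and that $Y_s$ has mean $\lesssim(n/s)^{1/2}$.

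Divide $[s,2s)$ into $k=\min\{s,\lceil(n/s)^{1/3}\rceil\}$ nearly equal parts. The sum of $|N^+-N^-|$ over the parts has mean $\lesssim(kn/s)^{1/2}$. An interval $I$ is a union of parts and at most two proper pieces of parts, which do not occur if $k=s$. The largest count in a part has mean $\lesssim n/(sk)+(n/s)^{1/2}$. Hence $D_s$ has mean $\lesssim(n/s)^{2/3}+(n/s)^{1/2}$, and
\[\mathbb E\sum_{s<y}s(D_s+Y_s)\lesssim(\delta^{1/3}+\delta^{1/2})n.\]
Adding $\alpha$ and $\beta$ changes $u$, $\sum sD_s$ and the bounds for $sM_s$ by a total of $o(n)$, and adds no value of absolute value at least $y$. Finally,
\[\sum_ss\min\{u,n/s^2\}\lesssim\sqrt{un}=o(n)\qquad\text{and}\qquad\sum_ss\cdot n/s^2\lesssim n.\]
Markov's inequality now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$ and let $K=K(w)$. By Proposition~\ref{prop:random}(i), there is $\kappa>0$ such that $\frac12|\sigma(K)|\geq\kappa\log X$ with probability at least $1-\eps/2$. Let $d=\lfloor\frac14\kappa\log X\rfloor$. Apply Proposition~\ref{prop:random}(ii) to $w$ and $\overline w$, with $\delta$ sufficiently small. With probability at least $1-\eps/2$, both $C_0d_y(w)$ and $C_0d_y(\overline w)$ are at most $d$, and $r+\nu$ is at most a constant $C_1$ depending only on $\eps$.

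Suppose that all of this holds. By symmetry we may assume that $\sigma(K)>0$. Put $S=j_1+\dots+j_r$. Proposition~\ref{prop:reduce} for $\overline w$ implies that $-\frac12\sigma(K)\geq-S-2r-d-\nu$. Hence
\[S-2r-d\geq\tfrac12\sigma(K)-2d-4C_1\geq0\]
for large $X$. Proposition~\ref{prop:reduce} for $w$ and \eqref{eq:merge} now give
\[\ex(K)\leq\nu+\ex(J)\leq\nu+2r\leq2C_1.\]
This proves (i). Part (ii) follows from (i) and Proposition~\ref{prop:random}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}
We need a construction of locally flat surfaces and an obstruction to smooth ones. As in \cite{FM}, these ultimately come from the theorems of Freedman and Donaldson. We establish them in the next two subsections, and then show that they apply together to a positive proportion of knots.

\subsection{The topological genus}
Write $\sigma_\omega$ and $\eta_\omega$ for the Levine--Tristram signature and nullity. The following applies to 2-bridge knots, whose Alexander modules are cyclic.

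\begin{prop}\label{prop:top}
Let $K$ have cyclic Alexander module and let $g\geq1$. If $|\sigma_\omega(K)|+\eta_\omega(K)\leq2g$ for all $\omega\in S^1\setminus\{1\}$, then $\gtop(K)\leq g$.
\end{prop}
The proof finds a small presentation of the Blanchfield pairing. Borodzik and Friedl solved the corresponding problem with real coefficients \cite{BF2}. The number theory below is in the spirit of \cite{Pourchet} and \cite{Edmonds}.

\begin{proof}
Let $\Lambda=\Z[t^{\pm1}]$, $x=t+t^{-1}$ and $R=\Z[x]$. We regard elements of $R$ as polynomials in $x$, and matrices over $\Lambda$ as functions of $t$. A Hermitian matrix $B$ over $\Lambda$ with $\det B\neq0$ presents the pairing $\lambda_B(v,w)=v^*B^{-1}w\in\Q(t)/\Lambda$ on $\coker B$.

By \cite[Theorem~1.1]{FL}, if the Blanchfield pairing of $K$ is presented by a Hermitian matrix of size $2g$ with signature zero at $t=1$, then $K$ bounds a locally flat surface of genus $g$. By \cite[Section~2.2]{BF1}, that pairing is presented by some Hermitian $A$ such that $A(1)$ is unimodular of signature zero, and $A(\omega)$ has signature $\sigma_\omega$ and nullity $\eta_\omega$ for $\omega\neq1$. Write its size as $2k-2g$.

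A \emph{bordering} of $B$ is a Hermitian matrix $\widetilde B=\left(\begin{smallmatrix}B&W\\W^*&Y\end{smallmatrix}\right)$ over $\Lambda$. Suppose that $\det\widetilde B=\pm1$. Then $B'=(W^*B^{-1}W-Y)^{-1}$ is, up to sign, a block of $\widetilde B^{-1}$, so it has entries in $\Lambda$. The map $W$ is onto $\coker B$ and pulls $\lambda_B$ back to the pairing given by $B'^{-1}$. Since $\lambda_B$ is non-degenerate, $\lambda_{B'}\cong\lambda_B$. If $B(1)$ is invertible, then
\begin{equation}\label{eq:border}
\widetilde B(1)\cong B(1)\oplus-B'(1)\quad\text{over }\R.
\end{equation}
Conversely, suppose that $\lambda_{B'}\cong\lambda_B$ and $\det B'=\pm\det B$. Let the columns of $W$ represent the images of the standard generators, and put $Y=W^*B^{-1}W-B'^{-1}$. This gives a bordering of determinant $\pm1$ that satisfies \eqref{eq:border}.

It therefore suffices to border $A$ to a matrix of size $2k$, determinant $\pm1$ and signature zero at $t=1$. Call a Hermitian matrix $B$ of size $2k-m$ \emph{$m$-good} if $\det B(1)=\pm1$, its cokernel is cyclic, and each $B(\omega)$ has at least $k-m$ eigenvalues of each sign. By hypothesis, $A$ is $2g$-good.

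\begin{claim}
Let $m\geq2$, let $B$ be $m$-good, and let $\Delta=\det B$. Then $B$ has an $(m-1)$-good bordering $\widehat B=\left(\begin{smallmatrix}B&c\\c^*&e\end{smallmatrix}\right)$ such that $c$ generates $\coker B$, the determinant $a=\det\widehat B$ satisfies $(a,\Delta)=R$, and $|a(-2)|$ is prime.
\end{claim}
\begin{proof}[Proof of Claim]
Let $c$ be any generator and $e\in R$ any element. The cokernel of $\widehat B$ is generated by the last basis vector. Modulo a maximal ideal containing $\Delta$, the matrix $B$ has corank one, and $c$ and $c^*$ lie outside its column and row spaces. So $\widehat B$ is invertible there, and $(a,\Delta)=R$.

Let $E_\omega$ be the set of real $e$ for which $\widehat B(\omega)$ has at least $k-m+1$ eigenvalues of each sign. If $\Delta$ vanishes at $\omega$, bordering adds one eigenvalue of each sign, so $E_\omega=\R$. Otherwise it adds one with the sign of $e-c^*B^{-1}c=a/\Delta$, and $B(\omega)$ already has enough eigenvalues of at least one sign. So $E_\omega$ is $\R$ or an open half-line on which $a$ has constant sign. The union of the sets $\{\omega\}\times E_\omega$ is open.

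Choose $e_0\in R$ with $e_0(2)\in E_1$, so that the corresponding determinant satisfies $a_0(2)=\pm1$. Adding multiples of $2-x$ to $e_0$ moves $a_0(-2)$ through a residue class modulo $4\Delta(-2)$. This class is invertible, since $a_0(-2)\equiv a_0(2)\bmod4$ and $(a_0,\Delta)=R$. By Dirichlet's theorem, we can arrange that $|a_0(-2)|$ is prime and $e_0(-2)\in E_{-1}$.

Put $\psi=(4-x^2)\Delta^2$. A partition of unity gives a continuous function on $[-2,2]$ that takes values in the sets $E_\omega$ and agrees with $e_0$ at the zeros of $\psi$. By Weierstrass approximation, we may take it to be $e_0+\psi f$ with $f\in\Q[x]$. Let $i$ be a large multiple of the denominators of $f$, and put
\[b=1+i\psi,\qquad e=b^2e_0+i^2\psi^3f.\]
As $i\to\infty$, the function $e/b^2$ tends uniformly to $e_0+\psi f$. Border $B$ by $bc$ and $e$. At each $\omega$, the result is congruent to the bordering by $c$ and $e/b^2$. The vector $bc$ is still a generator, and the determinant agrees with $a_0$ at $x=\pm2$.
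\end{proof}

By repeated use of the Claim, $A$ has a $2$-good bordering $B$. Apply the Claim once more to obtain $\widehat B$ and $a$. Then $\coker B\cong\Lambda/(\Delta)$ and $\lambda_B(c,c)=-a/\Delta$. Put $\eps=(-1)^k$.

\begin{claim}
Let $\varpi\in R$ be an irreducible factor of $a$, and let $E=\Q[x]/(\varpi)$. Then $-\eps\Delta$ is a norm from $E[t]/(t^2-xt+1)$ to $E$.
\end{claim}
\begin{proof}[Proof of Claim]
Since $a(2)=\pm1$, the polynomial $\varpi$ is not constant, and $E$ is a number field. By the Hasse norm theorem and Hilbert reciprocity, it suffices to check all but one of its places.

An archimedean place matters only if it is real and $x\in(-2,2)$. At the corresponding $\omega$, we have $a=0$ and $\Delta\neq0$. So $B(\omega)$ and $\widehat B(\omega)$ have the same numbers of positive and negative eigenvalues, and both numbers are $k-1$. Hence $-\eps\Delta>0$.

At a finite place where $x$ is not integral, the extension splits. Where $x$ is integral, $\Delta$ is a unit because $(a,\Delta)=R$. It is then enough for the extension to be unramified, which holds unless $x\equiv\pm2$. The case $x\equiv2$ is excluded by $a(2)=\pm1$. If $x\equiv-2$, the place is centred at the maximal ideal $\mathfrak m=(x+2,a(-2))=(x+2,a)$. The ring $R_{\mathfrak m}/(a)$ is a discrete valuation ring with uniformiser $x+2$, so there is at most one such place.
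\end{proof}

Let $L_0$ be the Hermitian $\Lambda$-lattice with basis $e_1,e_2$ and Gram matrix $\diag(-a\Delta,-\eps a)$. Suppose that $\varpi^i$ exactly divides $a$. By the Claim and Hensel's lemma, there is $z\in\Lambda\otimes R_{(\varpi)}$ with $z\overline z\equiv-\eps\Delta\bmod\varpi^i$. Then $(e_1+ze_2)/\varpi^i$ and $e_2$ span a unimodular lattice at $\varpi$. Let $L$ be the intersection of these local lattices with the localisations of $L_0$ at all other height one primes. It is reflexive over the two-dimensional regular ring $\Lambda$. So it is projective, and hence free \cite{Swan}.

Let $B'$ be a Gram matrix of $L$. Its determinant is $\eps\Delta$ times a unit that is a norm from $\Q(t)$, so it equals $\eps\Delta$. The lattices $L$ and $L_0$ agree after inverting $a$, and $a$ is invertible modulo $\Delta$. Hence $\lambda_{B'}$ is a pairing on $\Lambda/(\Delta)$ with a generator of self-pairing $a^2/(-a\Delta)=-a/\Delta$. That is, $\lambda_{B'}\cong\lambda_B$.

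We obtain a bordering $\widetilde B$ of $B$ with size $2k$ and determinant $\eps$. By \eqref{eq:border}, at $t=1$ it is congruent to $B\oplus\diag(a\Delta,\eps a)$, which contains a copy of $\widehat B(1)$. So $\widetilde B(1)$ has at least $k-1$ eigenvalues of each sign. Its determinant is $(-1)^k$, so it has exactly $k$ of each.
\end{proof}

\subsection{The smooth genus}
We use the obstruction of \cite{FM}, keeping track of a characteristic vector.

\begin{prop}\label{prop:pack}
Let $K=T_{a_1}\cs\dotsb\cs T_{a_r}\cs T_{-b_1}\cs\dotsb\cs T_{-b_s}$, with all $a_i,b_j>0$. If $\gsm(K)=\frac12\sigma(K)$, then the numbers $2b_j+1$ can be placed in $r$ bins so that the sum in the $i$-th bin is at most $2a_i+1$.
\end{prop}
\begin{proof}
Let $W$ be the double cover of $B^4$ branched along a smooth surface of minimal genus. It is spin, and has $b_2(W)=2\gsm(K)$ and signature $\sigma(K)$ \cite{GL,KT}. So it is positive definite. The manifold $-\partial W$ bounds a boundary connected sum $W'$ of disc bundles over spheres $v_i$ of square $2a_i+1$, and of linear plumbings of $2b_j$ spheres of square $2$. By Donaldson's theorem \cite{Donaldson}, the intersection lattice of $W\cup W'$ is the standard lattice $\Z^n$, where $n=\sum(2a_i+1)$.

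The class $v=\sum v_i$ is characteristic on the sublattice coming from $W$ and $W'$. That sublattice has odd index, so $v$ is characteristic. Since $v\cdot v=n$, we may assume that $v=(1,\dots,1)$. The equation $v_i\cdot v=v_i\cdot v_i$ forces every coordinate of $v_i$ to be $0$ or $1$. So the $v_i$ partition the standard basis into parts of sizes $2a_i+1$.

A vector of square $2$ that is orthogonal to every $v_i$ is a difference of two basis vectors in the same part. A chain of $2b_j$ such vectors is connected and linearly independent, so it uses $2b_j+1$ basis vectors from one part. Different chains are orthogonal, so they use disjoint sets of basis vectors.
\end{proof}

\subsection{Counting examples}
We produce knots with prescribed long runs by inserting them into typical words.

\begin{lem}\label{lem:insert}
Fix non-zero integers $c_1,\dots,c_r$. For all large $X$, there is an integer $N\asymp\log X$ such that a proportion bounded away from zero of the words $w$ with $p(w)\leq X$ have the following properties.
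\begin{enumerate}[(i)]
\item The values of $w$ of absolute value at least $N$ are the exponents $j_1,\dots,j_r$ of $r$ runs. Moreover, $j_i$ has the sign of $c_i$, and
\[|c_i|N+3\leq|j_i|\leq(|c_i|+1)N-3.\]
\item We have $K^+\succeq K(w)\succeq K^-$, where
\[K^\pm=T_{j_1\pm2}\cs\dotsb\cs T_{j_r\pm2}\cs T_{\pm(N-1)}.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta$ be a large absolute constant, and let $N$ be the power of two in $[\delta\log X,2\delta\log X)$. Put $X'=X/(CN)^r$, where $C$ is large in terms of the $c_i$. By Proposition~\ref{prop:random}(ii), at least half of the words of determinant at most $X'$ have $\gtrsim N$ letters, have no value of absolute value at least $N$, and satisfy $C_0d_N^*\leq N/2$.

Insert the strings $Ph^{j_i}P$, in order, at $r$ distinct gaps between the letters of such a word. There are at least a constant times $N^r$ choices of gaps, and $(N-5)^r$ choices of exponents as in (i). By \eqref{eq:mult}, the resulting words have determinant at most $X$. They are distinct, since the inserted runs can be recognised. Their number is at least a constant times $X'^2N^{2r}$, which has order $X^2$. The insertions change $d_N^*$ by $O(r)$. So (ii) follows from Proposition~\ref{prop:reduce}, applied to $w$ and $\overline w$ with $y=N$ and $d=N-1$.
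\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
In each case we choose the $c_i$ and let $K=K(w)$ be one of the knots from Lemma~\ref{lem:insert}. For (i), take $r=1$ and $c_1=1$. Then $K\succeq K^-\succeq T_0$, so $\gsm(K)=\frac12\sigma(K)$.

For the other cases, write $\omega=-e^{2\pi i\theta}$ with $0\leq\theta<\frac12$, and put $\xi=2N\theta$. Call $\omega$ \emph{generic} if it is transcendental. The Levine--Tristram form of $K(a_1,\dots,a_m)$ is a positive multiple of a tridiagonal matrix $H_\omega$, with diagonal entries $2a_i\cos\pi\theta$ and off-diagonal entries of modulus one. In particular, its nullity is at most one. For generic $\omega$ and $j\geq0$,
\begin{equation}\label{eq:torus}
\sigma_\omega(T_{\pm j})=\pm\bigl(2j-2\lfloor(2j+1)\theta\rfloor\bigr).
\end{equation}
If $K_1\succeq K_2$, then the signature bound for $\gsm(K_1\cs-K_2)$ gives
\begin{equation}\label{eq:mono}
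\sigma(K_1)\pm\sigma_\omega(K_1)\geq\sigma(K_2)\pm\sigma_\omega(K_2)
\end{equation}
for generic $\omega$. Note that the summand $T_j$ of $K^\pm$ belonging to $c_i$ has
\[2|c_i|N\leq2|j|+1\leq2(|c_i|+1)N.\]

For (iii), let the $c_i$ consist of $k$ copies of $-10$ and $3k$ copies of $5$. Then $\sigma(K)\geq\sigma(K^-)>0$. For generic $\omega$ with $\xi$ near $1/8$, formula \eqref{eq:torus} gives $\sigma_\omega(K^+)=\sigma(K^+)+2k$. By \eqref{eq:mono}, $\sigma_\omega(K)\geq\sigma(K)+2k$. Hence $\gtop(K)\geq\frac12\sigma(K)+k$.

For (ii), take
\[(c_1,\dots,c_9)=(250,35,35,35,-60,-60,-60,-40,-40).\]
Then $\sigma(K)\geq\sigma(K^-)\geq178N$. If $\gsm(K)=\frac12\sigma(K)$, then $K^+\succeq K\succeq T_0$, and Proposition~\ref{prop:pack} applies to $K^+$. The five numbers to be packed are each at least $80N$, and their sum is at least $520N$. One bin has size at most $502N$, and the others have size at most $72N$. So no packing exists, and $\gsm(K)>\frac12\sigma(K)$.

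It remains to show that $\gtop(K)=\frac12\sigma(K)$. Let $n$ be the number of negative entries of $w$. By Proposition~\ref{prop:top}, it suffices to show that every $H_\omega$ has at least $n$ eigenvalues of each sign.

By \eqref{eq:torus}, $\sigma_\omega(K^-)\geq(1-2\theta)\sigma(K^-)-20\geq-20$ for generic $\omega$. So \eqref{eq:mono} gives $\sigma(K)+\sigma_\omega(K)\geq2$, which says that $H_\omega$ has at least $n+1$ positive eigenvalues. As the nullity is at most one, every $H_\omega$ has at least $n$ positive eigenvalues.

For the negative eigenvalues, \eqref{eq:torus} and \eqref{eq:mono} give
\[\tfrac12\bigl(\sigma(K)-\sigma_\omega(K)\bigr)\geq\lfloor250\xi\rfloor+3\lfloor35\xi\rfloor-3\lfloor61\xi\rfloor-2\lfloor41\xi\rfloor-\lfloor\xi\rfloor\]
for generic $\omega$. The right side is at least $4-3$ on $[1/62,1/41)$, and at least $6-5$ on $[1/41,1/35)$. For $\xi\geq1/35$, put $i=\lfloor35\xi\rfloor\geq1$. Then $16\xi<i$, so the right side exceeds $3i-1-16\xi>1$. As before, it follows that $H_\omega$ has at least $n$ negative eigenvalues whenever $\xi\geq1/62$.

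Finally, suppose that $\xi<1/61$, and restrict $-H_\omega$ to the coordinates with $a_i<0$. At each entry $a_i\leq-2$, share the diagonal term equally between the two sides. This bounds the form below by a sum of tridiagonal forms with diagonal $2\cos\pi\theta$ and off-diagonal entries of modulus one. The word $w$ has at most $122N-4$ consecutive entries $-1$, so each of these forms has size at most $122N-2$. They are positive definite, because $\theta<1/(122N)$. So $H_\omega$ has at least $n$ negative eigenvalues in this range too.
\end{proof}

\end{document}
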